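\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Percolation of nearly aligned rods on a square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Percolation and jamming are treated analytically for random sequential adsorption of linear $k$-mers supplied with orientation order parameter $s$. In simulations of dimers, misalignment lowers the percolation threshold. We prove that for long rods a slight misalignment raises it, and that the controlling variable is $c=(1-s)\ln k$. Up to a constant factor in $c$, the threshold is the coverage at which the inverse correlation length of the empty region of the aligned system equals $c$. It stays away from jamming for small $c$ and reaches R\'enyi's constant $0.7475\ldots$ at a finite $c$. Hence the limits $k\to\infty$ and $s\to1$ do not commute. The intrinsic conductivity of partially aligned dimers is also found exactly.
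\end{abstract}

\section{Introduction}\label{sec:intro}

The connectivity of a film of elongated particles depends on their orientation as well as on their concentration. The standard model of an irreversibly deposited film is random sequential adsorption (RSA)~\cite{Evans}, in which particles arrive at random and stay if they overlap nothing.

Cherkasova et al.~\cite{Cherkasova} simulated partially aligned dimers on a square lattice. Their percolation threshold $p_c$ grows from $0.562$ for isotropic deposition ($s=0$) to $0.586$ for full alignment ($s=1$). They proposed linear $k$-mers as the next problem.

Jamming of partially aligned $k$-mers was simulated in~\cite{Lebovka}, and percolation of fully aligned ones in~\cite{Longone}. The closest work to ours is that of Tarasevich et al.~\cite{Tarasevich}, who tabulated $p_c$ against $s$ for $k\le64$ and found it increasing throughout. They extrapolated the aligned threshold to $0.533\pm0.001$ at $k=\infty$. For $s<1$ they observed that $p_c$ eventually grows with $k$, and suggested the stacking of rods into square blocks as the cause. At $s=0$ it overtakes the aligned value, and simulations now reach $k=2^{17}$~\cite{Slutskii}. On the rigorous side, Kondrat et al.~\cite{Kondrat} proved that every jammed configuration of $k$-mers on a finite square lattice percolates. That theorem does not locate the threshold or describe its dependence on $s$.

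Our aim is to determine this dependence for long, nearly aligned rods. We prove that the threshold rises all the way to the jamming coverage within a window $1-s\asymp1/\ln k$. Stacking plays no part in this rise. Rare transverse rods act as walls, and a corridor between two walls fails to connect its ends when its height is less than about $\ln k$ rod lengths.

Section~\ref{sec:model} defines the model, states the theorem and proves it. Section~\ref{sec:cond} replaces the fitted intrinsic conductivity of dimers in~\cite{Cherkasova} by an exact expression. Section~\ref{sec:concl} summarizes the results and their limits.

\section{Model and Analysis}\label{sec:model}

\subsection{Definitions and main result}

Each vertical position of a $k$-mer on $\mathbb Z^2$ receives deposition attempts at Poisson rate $1/k$. Each horizontal position receives them at rate $\varepsilon/k$, where
\[
\varepsilon=\frac{1-s}{1+s}.
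\]
An attempt is accepted if its $k$ sites are empty. This is the conventional anisotropic RSA of~\cite{Lebovka}, in which $s$ describes the supply. In~\cite{Cherkasova,Tarasevich}, $s$ describes the deposit instead; the two conventions agree at $s=0$ and $s=1$.

Let $t_c$ be the infimum of the times at which an infinite nearest-neighbour cluster of occupied sites exists with positive probability. The coverages at times $t_c$ and $\infty$ are denoted by $p_c(k,s)$ and $p_{jam}(k,s)$.

\emph{Heights} are measured in units of $k$ sites, so a vertical rod has height $1$. If horizontal attempts are ignored, the columns evolve independently. We call this the \emph{column process}. Its version with $k=\infty$ consists of independent copies of R\'enyi's parking process of unit segments, with coverage~\cite{Renyi,Evans}
\[
\rho(t)=\int_0^t\exp\Bigl(-2\int_0^x\frac{1-e^{-y}}{y}\,dy\Bigr)dx,
\qquad R=\rho(\infty)=0.7475\ldots
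\]
A \emph{gap} is a maximal empty interval of a column. A \emph{vacant path} on the lattice is a path of empty sites in which diagonal steps are allowed. For $k=\infty$ it moves inside gaps and steps between overlapping gaps of neighbouring columns.

For an integer $n$, write $w=n^6$. Let $v_t(n)$ be the probability, for $k=\infty$ at time $t$, that a vacant path crosses a rectangle of $3w$ columns and height $n$ from bottom to top. Put
\begin{equation}\label{eq:tau}
\tau(t)=-\lim_{n\to\infty}\frac{\ln v_t(n)}{n},
\qquad
\Phi(x)=\sup\{\rho(t):\tau(t)\le x\}.
\end{equation}
Thus $\Phi(x)$ is the coverage at which the inverse correlation length $\tau$ passes the value $x$.

\begin{theorem}\label{thm}
(i) The limit in \eqref{eq:tau} exists, and $p_*=\Phi(0)$ is less than $R$. Moreover, $\Phi(x)>p_*$ for $x>0$, $\Phi(x)\to p_*$ as $x\downarrow0$, and $\Phi(x)=R$ for all sufficiently large $x$.

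(ii) There is an absolute constant $A$ with the following property. Along any sequence with $k\to\infty$, $s\to1$ and $(1-s)\ln k\to c\in[0,\infty]$, we have $p_{jam}(k,s)\to R$ and
\begin{align}
\limsup p_c(k,s)&\le\Phi(Ac),\label{eq:upper}\\
\liminf p_c(k,s)&\ge\Phi(c/A)\qquad\text{if }c>0.\label{eq:lower}
\end{align}
\end{theorem}

There are therefore three regimes.
\begin{itemize}
\item For $c=0$, which includes full alignment, the threshold is asymptotically at most $p_*$.
\item For small $c>0$, its limit points lie strictly between $p_*$ and $R$. They tend to $p_*$ as $c\downarrow0$.
\item Beyond a finite value of $c$, the threshold tends to $R$.
\end{itemize}
A diagonal choice of sequences with $c=\infty$ also gives
\begin{equation}\label{eq:jump}
\lim_{s\uparrow1}\,\liminf_{k\to\infty}p_c(k,s)=R>p_*\ge\limsup_{k\to\infty}p_c(k,1).
\end{equation}

The balance between a logarithmic height and a correlation length is known from independent percolation in thin rectangles and wedges~\cite{Grimmett81,Chayes}. Here the thin regions are produced by the deposition itself, and we have no positive-correlation inequality to join paths. Below, $C$ denotes a large constant, independent of $k$, which may change from line to line.

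\subsection{Preliminary estimates}

\paragraph{Blocks.}
We use the usual Peierls argument~\cite{GrimmettBook}. Suppose that each site of $\mathbb Z^2$ is bad with probability at most $\beta$, and that sites at mutual distance greater than $40$ are independent. All distances are in the maximum norm. There are at most $8^m$ self-avoiding paths of $m$ sites from a given site, diagonal steps included. Each contains at least $m/81^2$ independent sites.

We fix the absolute constant $\beta$ so small that the probability of a bad path of $m$ sites from a given site is at most $2^{-m}$. Then, almost surely, there is no infinite bad path and the good sites contain an infinite nearest-neighbour cluster.

\paragraph{Screening.}
The fate of an attempt is decided along \emph{chains}, in which each attempt overlaps the preceding one and arrives before it (cf.~\cite{Penrose}). A vertical attempt is \emph{isolated} if it overlaps no earlier vertical attempt.

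Consider an interval $[a,b]$ of a column, and the vertical attempts up to time $t$. The end $b$ is \emph{$d$-screened} if no chain of $d$ attempts starts with an attempt containing $b$, or if $[b,b+d-1]$ contains an isolated attempt. The definition for $a$ is symmetric, and the interval is $d$-screened if both ends are.

This event depends only on attempts inside $[a-d,b+d]$. When it occurs, these attempts determine the state of $[a,b]$, whatever attempts or obstacles lie outside. Indeed, either the chains do not get out, or they are cut by an isolated attempt, which is always accepted.

Let $\delta(d)$ be the probability that screening fails. Counting chains gives, for all $k\le\infty$,
\begin{equation}\label{eq:screen}
\delta(d)\le(2t)^d/d!\,.
\end{equation}
Disjoint intervals of length $4$ give independent chances of an isolated attempt before time $1$. Hence also $\delta(d)\le Ce^{-d/C}$, uniformly in $t\ge1$.

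\paragraph{Clearing.}
Consider the column process, possibly with fixed obstacles. Let $E$ be an event preserved by the removal of rods. Let $E'$ be the event that $E$ occurs and that $m$ given intervals, of total length $D$, are empty. Then
\begin{equation}\label{eq:clear}
P(E')\ge e^{-t(D+4m)}P(E).
\end{equation}
To see this, delete the rods meeting the intervals, together with all attempts overlapping those rods. Every remaining rejected attempt keeps its blocker, so no other fate changes. The deleted attempts lie in a fixed set of Poisson mean $\mu\le t(D+4m)$. Thus $P(E)$ is at most the mean number of collections of attempts in this set whose deletion produces $E'$. By the Mecke formula~\cite{Last}, that mean is $\sum_j(\mu^j/j!)P(E')=e^\mu P(E')$.

\paragraph{Discretization.}
Couple the lattice and continuum column processes by rounding the lower end $u$ of each attempt to $\lfloor ku\rfloor/k$. Take a rectangle of $W$ columns and height $h$, bounded by integer heights.

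Outside an event of probability $O(Wh/k)$, no lower end there is within $3/k$ of an integer, and no two lower ends in equal or neighbouring columns have a difference within $3/k$ of $1$. The two systems of attempts then have the same overlaps, the same accepted rods and the same adjacencies of gaps. So the probabilities of screening and crossing events determined in the rectangle differ by $O(Wh/k)$.

\subsection{Vacant paths between aligned rods}

\begin{lemma}\label{lem:glue}
The limit $\tau(t)$ exists and is nondecreasing and right-continuous. For each $\tau'>\tau(t)$ there is $C$ such that the following holds for all $k\ge C$. In the column process confined between two walls at any distance $h$, a given group of $\lceil C(1+h)\rceil$ consecutive columns contains a vacant path from wall to wall with probability at least $C^{-1}e^{-\tau'h}$.
\end{lemma}

\begin{proof}
Take $d=\lceil n/\sqrt{\ln n}\,\rceil$. A single empty column gives $v_t(n)\ge e^{-t(n+1)}$. By \eqref{eq:screen}, $3w\delta(d)\le v_t(n)/2$ for large $n$. For some choice of first and last column, the following event therefore has probability at least $v_t(n)/(18w^2)$: the rectangle has a crossing with these end columns, and all its columns are $d$-screened.

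In a region of height $h$, stack $m=\lfloor h/(n+2d)\rfloor$ translates of this event, each with its two margins of height $d$. Shift them sideways so that each crossing starts in the column where the previous one ends. The events are independent. Use \eqref{eq:clear} to clear the $m+1$ intervals that join the crossings to each other and to the bottom and top of the region. This yields a vacant path of height $h$, within $3wm+1$ columns, with probability at least
\begin{equation}\label{eq:stack}
C_n^{-1}q^{h/n},\qquad q=\frac{v_t(n)\,e^{-t(2d+4)}}{18w^2}.
\end{equation}
Letting $h\to\infty$ gives
\[
\limsup_{N\to\infty}\frac{-\ln v_t(N)}{N}\le\frac{-\ln v_t(n)}{n}+o(1),
\]
where $o(1)$ vanishes as $n\to\infty$, uniformly for bounded $t$. Hence the limit exists. Since $v_t(n)$ is continuous and nonincreasing in $t$, the function $\tau$ is nondecreasing, and the last inequality makes it right-continuous.

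Finally, fix $n$ with $-\ln(q/2)<n\tau'$. By discretization, \eqref{eq:stack} holds on the lattice with $q/2$ in place of $q$ once $k$ is large. By screening, the walls do not affect the stacked crossings.
\end{proof}

The rate $\tau$ concerns vertical crossings only, and the model has no rotational symmetry. The next lemma controls horizontal crossings by sliding the columns. It is in the spirit of Mermin--Wagner arguments for hard particles~\cite{Richthammer}.

\begin{lemma}\label{lem:slide}
For $k=\infty$, the probability that a vacant path crosses a rectangle of $w$ columns and height $3n$ from left to right is at most $2v_t(n)+Ce^{-n^2/C}$.
\end{lemma}

\begin{proof}
Let the columns be $X_1,X_2,\ldots$, and let the rectangle have heights $[0,3n]$. We construct shifted columns $X_j'=X_j+u_j$, starting from $u_1=0$.

Condition on the construction up to column $j-1$, and put $Y=X_j+u_{j-1}$. Let $Z$ consist of all $z$ for which a rod end of $Y+z$ coincides with a rod end of $X'_{j-1}$ in $[-5n,8n]$. Add to $Z$ an independent, uniformly shifted copy of $\mathbb Z$. Choose $\Delta$ uniformly in the component of $\mathbb R\setminus Z$ containing $0$, and set $u_j=u_{j-1}+\Delta$.

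Let $\omega$ denote $Y$ together with the added grid. Let $\theta_z$ move $Y$ by $z$ and the grid by $-z$. This map preserves the law of $\omega$ and replaces $Z$ by $Z-z$. The conditional density $\kappa(\omega,z)$ of $\Delta$ thus satisfies $\kappa(\theta_{-z}\omega,z)=\kappa(\omega,-z)$. For bounded $f$,
\[
\mathbb E f(\theta_\Delta\omega,\Delta)
=\int\mathbb E\bigl[\kappa(\theta_{-z}\omega,z)f(\omega,z)\bigr]dz
=\mathbb E f(\omega,-\Delta).
\]
So, given the past, $X'_j$ has the original law and $\Delta$ is symmetric. Consequently $(X'_j)$ is again a column process, and $(u_j)$ is a martingale with steps at most $1$.

The stationary set $Z$ has intensity at most $Cn$. With probability at least $1/2$, it has no point within $1/(4Cn)$ of $0$. The conditional variance of each step is therefore at least $1/(Cn^2)$.

Let $J$ be the first index with $|u_J|\ge4n$. By optional stopping for $u_j^2$, the mean remaining time to $J$ is at most $Cn^4$ from any state. Iterating Markov's inequality gives $P(J>w)\le Ce^{-n^2/C}$.

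Suppose that the original rectangle is crossed and that $J\le w$. Follow the crossing until it first reaches column $J$. Two successive gaps, in columns $j-1$ and $j\le J$, share a height in $[0,3n]$. After both are shifted by $u_{j-1}$, they share a height in $[-4n,7n]$. During the further slide by $\Delta$, they could separate only through a coincidence of their ends within distance $1$ of that height. The definition of $Z$ excludes this.

The shifted gaps therefore form a vacant path from $[0,3n]$ to $u_J+[0,3n]$. It crosses $[3n,4n]$ or $[-n,0]$ vertically within $w$ columns, which has probability at most $2v_t(n)$.
\end{proof}

Tile the plane by \emph{cells} of $w$ columns and height $n$. A cell is \emph{leaky} if a vacant path joins it to the boundary of the $3\times3$ array of cells around it. It is \emph{bad} if it is leaky or if some column of this array is not $n$-screened. Badness depends only on attempts in an array three cells wide and five cells high. A leak crosses one of the four sides of the $3\times3$ array, so Lemma~\ref{lem:slide} gives
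\begin{equation}\label{eq:bad}
P(\text{bad})\le6v_t(n)+Ce^{-n^2/C}+3w\delta(n)+O(n^7/k).
\end{equation}
The last term is absent for $k=\infty$.

\begin{lemma}\label{lem:shape}
The function $\tau$ is bounded, and $\{t:\tau(t)>0\}=(t_*,\infty)$ for some finite $t_*\ge0$.
\end{lemma}

\begin{proof}
Take $k=\infty$. A given interval of length $1/2$ stays empty forever with some probability $q_0>0$, because two isolated attempts may enclose it in a gap shorter than $1$. Requiring $[j/4,j/4+1/2]$ to stay empty in column $j$, for $0\le j<4n$, gives $v_t(n)\ge q_0^{4n}$. So $\tau$ is bounded.

Next, $\tau(t)>0$ if and only if $P(\text{bad})<\beta$ for some $n$. One direction follows from \eqref{eq:bad}. For the other, a vacant path of large height $N$ passes through at least $N/n$ bad cells, so $v_t(N)\le3N^6\,2^{-N/n}$. This criterion is open in $t$. Since $\tau$ is nondecreasing and $\tau(0)=0$, it remains to verify it for one finite $t$.

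At $t=\infty$ all gaps have length at most $1$. No gap then overlaps two gaps of the same neighbouring column. Hence a self-avoiding sequence of gaps moves only left or only right.

Give a gap of length $g$ the weight $g+\frac12$. There are $R$ gaps per unit height, and their lengths $g'$ satisfy $\langle g'^2\rangle\le\langle g'\rangle=(1-R)/R$. The gaps of the next column that overlap a given gap have mean total weight
\[
R\bigl\langle(g+g')(g'+\tfrac12)\bigr\rangle
\le\bigl(1-\tfrac R2\bigr)g+\tfrac32(1-R)\le0.8\,\bigl(g+\tfrac12\bigr).
\]
A leak needs at least $n$ gaps. By independence of the columns, its probability at $t=\infty$ is $O(wn\,0.8^n)$.

Choose $n$ so that this probability and $3w\sup_{t\ge1}\delta(n)$ are both below $\beta/3$. Then choose $t\ge1$ so that the array has reached its final state with probability above $1-\beta/3$. This gives $P(\text{bad})<\beta$.
\end{proof}

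Theorem~\ref{thm}(i) follows, with $p_*=\rho(t_*)$. Right-continuity at $t_*$ gives $\Phi(x)>p_*$ for $x>0$. Positivity above $t_*$ gives $\Phi(0+)=p_*$, and boundedness gives $\Phi(x)=R$ for large $x$.

\subsection{Horizontal rods}

We now restore the horizontal attempts. Fix $t>0$, and let $k\to\infty$ together with integers $\ell$ such that
\begin{equation}\label{eq:scale}
\ell\to\infty,\qquad \ell=O(\ln k),\qquad \varepsilon\ell\to\lambda<\infty.
\end{equation}
Tile the lattice by \emph{blocks} of $k$ columns and height $\ell$. Let $Q_r$ be the $(2r+1)\times(2r+1)$ array of blocks around a given block $Q_0$.

An attempt is \emph{early} if it arrives before time $U/k$, where $U=\ell^{1/4}$, and \emph{late} otherwise. A \emph{wall} is an early horizontal attempt that meets no earlier vertical attempt.

\begin{lemma}\label{lem:walls}
There is an event of probability $1-o(1)$, determined by the attempts in $Q_{20}$, on which the following hold. The horizontal rods meeting $Q_7$ at time $t$ are exactly the walls meeting it. These walls are more than $5k$ sites apart. At most $(\ln k)^2$ early attempts meet $Q_7$.
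\end{lemma}

\begin{proof}
Call a horizontal position \emph{near} another if it is displaced from it by $(i,j)$ sites, with $|i|\le k/2$ and $0<|j|<k$. We impose three conditions in $Q_{15}$.
\begin{enumerate}
\item[(a)] There are at most $(\ln k)^2$ early attempts. The horizontal ones are more than $5k$ sites apart, and the vertical ones lie in distinct columns.
\item[(b)] Every horizontal run of more than $k/2$ sites meets an early vertical attempt.
\item[(c)] Every horizontal attempt $B$, made by time $t$ near an early horizontal attempt $H$, has a \emph{witness}. This is an isolated vertical attempt that precedes $B$, meets $B$ and misses $H$.
\end{enumerate}

The mean numbers of early horizontal and early vertical attempts are $O(U)$ and $O(U\ell)$. The mean number of pairs violating (a) is $O(\varepsilon U^2+U^2\ell^2/k)$. So (a) holds with probability $1-o(1)$.

For (b), use $O(\ell)$ tiles of $\lfloor k/4\rfloor\times\lfloor k/2\rfloor$ sites. Each run contains the full width of a tile. The number of early vertical attempts spanning the height of a tile is Poisson with mean at least $U/10$. So (b) fails with probability $O(\ell e^{-U/10})=o(1)$.

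For (c), let $B$ arrive at time $x$. Each of the $k-|i|$ columns shared with $H$ offers $|j|$ positions for a witness. Each of the other $|i|$ columns offers $k$. An attempt is isolated with probability at least $e^{-2t}$, and a column contains at most one witness. By independence of the columns, there is no witness with probability at most $\exp[-xe^{-2t}(|i|+|j|/2)]$. Integrating over $x$, the mean number of violations is at most
\[
O(U)\,\frac{\varepsilon}{k}\sum_{i,j}\frac{e^{2t}}{|i|+|j|/2}=O(\varepsilon U)=o(1).
\]

Assume (a)--(c). All attempts considered below lie within $6k$ sites of $Q_7$. By (a), an early horizontal attempt is accepted exactly when it is a wall. Also, an early vertical attempt is accepted unless it meets a wall.

A late horizontal attempt is within $k$ sites of at most one wall. If it neither overlaps a wall nor is near one, it contains a run of more than $k/2$ sites through which every vertical attempt misses all walls. By (b), it is then rejected. So every accepted late horizontal attempt is near a wall.

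Suppose that $B$ is the first attempt accepted near a wall $H$. Its witness must have been blocked by an earlier horizontal rod $B'\ne H$. Since $B'$ is within $3k$ sites of $H$, it is late, and hence near some wall. By (a), that wall is $H$. This contradicts the choice of $B$.
\end{proof}

Vertical attempts meet a given horizontal position at total rate $k$. The mean number of walls at that position is therefore
\[
\frac{\varepsilon}{k}\int_0^{U/k}e^{-kx}\,dx=(1-e^{-U})\frac{\varepsilon}{k^2}.
\]
At most $240k^2\ell$ positions meet $Q_7$, so
\begin{equation}\label{eq:nowall}
P(\text{a wall meets }Q_7)\le240\lambda+o(1).
\end{equation}
A \emph{test rectangle} has $\lfloor k/2\rfloor$ columns and height $\ell$. At least $k^2\ell/2$ horizontal positions span its width. Early horizontal attempts that are separated as in (a) become walls independently. Poisson thinning thus gives
\begin{equation}\label{eq:span}
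P(\text{no wall spans a given test rectangle})\le e^{-\lambda/2}+o(1).
\end{equation}

\subsection{Percolation and jamming thresholds}

We now prove Theorem~\ref{thm}(ii). Note that $\varepsilon\to0$ and $\varepsilon\ln k\to c/2$. Fix $\lambda_0$ with $1000e^{-\lambda_0/2}<\beta$, and take
\[
A>\max(8\lambda_0,\,1000/\beta).
\]

\paragraph{Coverage.}
Take $\ell=\lfloor\min(\varepsilon^{-1/2},\ln k)\rfloor$, so that $\lambda=0$. By Lemma~\ref{lem:walls} and \eqref{eq:nowall}, no horizontal rod meets $Q_7$ at time $t$, with probability $1-o(1)$. Screening and discretization then show that the coverage at time $t$ tends to $\rho(t)$.

On the same event, (b) shows that every horizontal position through a given site of $Q_0$ is blocked. The site can be covered after time $t$ only if its gap has height at least $1$. The limiting probability of this vanishes as $t\to\infty$. Hence $p_{jam}\to R$.

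\paragraph{Upper bound.}
Suppose that $\tau(t)>Ac$. Put
\[
n=\Bigl\lceil\frac{3\ln k}{4\tau(t)}\Bigr\rceil,\qquad \ell=10n.
\]
Then \eqref{eq:scale} holds with $\lambda=15c/(4\tau(t))<4/A$. Call $Q_0$ good if the following hold:
\begin{itemize}
\item the event of Lemma~\ref{lem:walls} occurs, and no wall meets $Q_7$;
\item every column of $Q_2$ is $\ell$-screened;
\item in the column process, no two bad cells meeting $Q_2$ are exactly five cells apart.
\end{itemize}
The first condition fails with probability at most $960/A+o(1)$. The second fails with probability at most $5k\delta(\ell)=o(1)$. By \eqref{eq:bad}, a cell is bad with probability at most $k^{-3/4+o(1)}$. Cells five apart are independent, and there are $O(k)$ such pairs. So the third condition fails with probability at most $k^{-1/2+o(1)}$. For large $k$, the good blocks therefore percolate.

If $Q_0$ is good, the true configuration on $Q_2$ is that of the column process. A vacant path across the annulus $Q_1\setminus Q_0$ would visit two leaky cells exactly five apart, so none exists. By planar duality, the annulus contains an occupied circuit around $Q_0$. The circuits of adjacent good blocks intersect, and so there is an infinite occupied cluster at time $t$.

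Thus $\limsup p_c\le\rho(t)$. Taking the infimum over such $t$ gives \eqref{eq:upper}. If there is no such $t$, then $\Phi(Ac)=R$, and \eqref{eq:upper} follows from $p_c\le p_{jam}$.

\paragraph{Lower bound.}
Suppose that $c>0$ and $\tau(t)\le c/A$, with $t>0$. Put $\ell=\lceil\lambda_0/\varepsilon\rceil$. Then \eqref{eq:scale} holds with $\lambda=\lambda_0$, and $\ell/\ln k\to2\lambda_0/c$. Since $A>8\lambda_0$, there is $\tau'>\tau(t)$ such that, for large $k$,
\begin{equation}\label{eq:half}
e^{-2\ell\tau'}\ge k^{-1/2}.
\end{equation}
We now call $Q_0$ good if the event of Lemma~\ref{lem:walls} and the three conditions below hold. All are determined by the attempts in $Q_{20}$.

\emph{First condition.} In each row of blocks of $Q_7$, place test rectangles with left edges $\lfloor k/4\rfloor$ columns apart. We require that each is spanned by a wall. There are fewer than $1000$ of them, so by \eqref{eq:span} this fails with probability at most $1000e^{-\lambda_0/2}+o(1)$.

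\emph{Second condition.} Cover the columns of $Q_6$ by disjoint vertical strips of width $\lfloor k^{2/3}\rfloor$, extended through the height of $Q_7$. A strip is \emph{regular} if it contains no early vertical attempt and no end of a wall. All but $2(\ln k)^2$ strips are regular. In a regular strip, consecutive walls bound rectangular \emph{rooms} of height less than $2\ell$. These rooms and walls cover the part of the strip in $Q_6$. We require that the column process inside each room has a vacant path from wall to wall.

Given the early attempts, this is a confined column process run for a time less than $t$. A room contains $k^{2/3-o(1)}$ disjoint groups of columns as in Lemma~\ref{lem:glue}. By \eqref{eq:half}, each group succeeds independently with probability at least $C^{-1}k^{-1/2}$. A room therefore fails with probability at most $\exp(-k^{1/6-o(1)})$, and there are fewer than $k$ rooms.

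\emph{Third condition.} The \emph{contact columns} of a horizontal attempt are the two columns beside its ends, and those in which a vertical attempt made by time $t$ abuts it from above or below. Their mean number is at most $2+2t$. We require that contact columns of different walls meeting $Q_7$ are more than $k^{3/4}$ apart.

Early horizontal attempts have uniform positions, independent of the vertical attempts. When they are more than $5k$ sites apart, their contact columns are independent. The mean number of offending pairs is thus $O(U^2k^{-1/4})=o(1)$.

For large $k$, the block $Q_0$ is therefore good with probability above $1-\beta$. Suppose that it is good, and consider an occupied path in $Q_6$ that uses only vertical rods. It cannot traverse a regular strip, because it would have to cross the vacant path of one room. Its width is thus at most
\[
\bigl(2(\ln k)^2+2\bigr)k^{2/3}<k^{3/4}.
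\]
By the first condition, each row of blocks has a wall spanning all its columns. So its height is less than $2\ell$.

By the third condition, no such path touches two walls, and walls do not touch each other. Any occupied path in $Q_6$ hence visits at most one wall. It has width less than $3k$ and height less than $5\ell$, so it cannot lead from $Q_0$ out of $Q_5$.

An infinite occupied path would therefore visit only bad blocks, which almost surely is impossible. Thus $\liminf p_c\ge\rho(t)$. Taking the supremum over such $t$ gives \eqref{eq:lower} and completes the proof of Theorem~\ref{thm}. \qed

\section{Electrical conductivity}\label{sec:cond}

We return to dimers and to the network of~\cite{Cherkasova,Tarasevich16}, taken at infinite contrast. A bond has conductance $1$ between empty sites, $2$ between an empty and an occupied site, and $\infty$ between occupied sites. The intrinsic conductivity $[\sigma]$ is the first virial coefficient of the conductivity, that is, the polarizability of one particle per occupied site~\cite{Garboczi}.

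Put $y=4/\pi$. The two-point resistances of the uniform lattice are~\cite{Cserti}
\begin{gather*}
r(1,0)=\tfrac12,\qquad r(1,1)=\tfrac y2,\qquad r(2,0)=2-y,\\
r(2,1)=y-\tfrac12,\qquad r(3,0)=\tfrac{17}2-6y.
\end{gather*}
Apply a unit potential gradient along a coordinate $x$ measured from the centre of the particle. The potential and the polarizability are
\[
\phi(z)=x_z-\tfrac12\sum_{z'}q_{z'}\,r(z-z'),
\qquad
\alpha=-\sum_z q_zx_z,
\]
where $q$ is minus the lattice Laplacian of $\phi$. The sources $q_z$ are odd in $x$, and $\phi=0$ on the particle. Each empty neighbour $z$ has one extra unit bond to the particle, so $q_z=-\phi(z)$. All other empty sites have $q_z=0$.

For a monomer, the source at $x=1$ obeys $-q=1+q\,r(2,0)/2$. Hence $[\sigma]=-2q=\pi/(\pi-1)$.

For a dimer across the field, each of the two sources at $x=1$ obeys
\[
-q=1+\tfrac q2\bigl[r(2,0)+r(2,1)-r(1,0)\bigr]=1+\tfrac q2.
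\]
Hence $\alpha=8/3$ and $[\sigma]_\perp=4/3$.

For a dimer along the field, let $q_0$ be the source on its site at $x=\frac12$. Let $q_1$ be the source beyond that end, and $q_2$ the source at each side of that site. The three conditions are
\begin{align*}
2+q_0+(3-2y)q_1+2(y-1)q_2&=0,\\
6+(3-2y)q_0+(21-12y)q_1+2(y-1)q_2&=0,\\
2+(y-1)(q_0+q_1)+4yq_2&=0.
\end{align*}
With $D=4y-2y^2-1$, they give $q_1=(1-2y)/(2D)$ and $q_2=(2y-3)/(2D)$. Then $\alpha=-(q_0+3q_1+2q_2)=4/D$, so $[\sigma]_\parallel=2/D$.

At low coverage, a fraction $(1+s)/2$ of the dimers lies along a vertical field. Therefore
\begin{equation}\label{eq:cond}
[\sigma]=\frac{\pi^2(1+s)}{16\pi-32-\pi^2}+\frac{2(1-s)}{3}\approx1.842+0.509\,s.
\end{equation}
This replaces the fit $1.88+0.52s$ of~\cite{Cherkasova}. The exact values for a monomer, a transverse dimer and a longitudinal dimer round to $1.467$, $1.333$ and $2.351$. The simulations of~\cite{Tarasevich16} gave $1.47$, $1.35$ and $2.37$.

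\section{Conclusion}\label{sec:concl}

For long rods, full alignment is a singular point of the percolation threshold. Aligned rods percolate at a coverage bounded away from jamming. A misalignment $1-s$ of order $1/\ln k$ in the supply is enough to close this gap, and no smaller order suffices. The walls responsible make up a fraction of order $1/(k\ln k)$ of the deposited rods. By \eqref{eq:jump}, the increase of $p_c$ with $s$ found for dimers does not extend to long rods in conventional RSA.

Three questions remain open. Theorem~\ref{thm} fixes the crossover curve only up to the factor $A$ in its argument. It shows that $p_*$ is the limit as $c\downarrow0$ and an upper bound for the limiting aligned threshold; we expect these two to be equal, but have not proved it. Finally, the proof does not cover the relaxation protocol of~\cite{Lebovka,Tarasevich}, which holds the order parameter of the deposit fixed.

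\begin{thebibliography}{99}
\bibitem{Evans} J.W. Evans, Rev. Mod. Phys. \textbf{65}, 1281 (1993)
\bibitem{Cherkasova} V.A. Cherkasova, Yu.Yu. Tarasevich, N.I. Lebovka, N.V. Vygornitskii, Eur. Phys. J. B \textbf{74}, 205 (2010)
\bibitem{Lebovka} N.I. Lebovka, N.N. Karmazina, Yu.Yu. Tarasevich, V.V. Laptev, Phys. Rev. E \textbf{84}, 061603 (2011)
\bibitem{Longone} P. Longone, P.M. Centres, A.J. Ramirez-Pastor, Phys. Rev. E \textbf{85}, 011108 (2012)
\bibitem{Tarasevich} Yu.Yu. Tarasevich, N.I. Lebovka, V.V. Laptev, Phys. Rev. E \textbf{86}, 061116 (2012)
\bibitem{Slutskii} M.G. Slutskii, L.Yu. Barash, Yu.Yu. Tarasevich, Phys. Rev. E \textbf{98}, 062130 (2018)
\bibitem{Kondrat} G. Kondrat, Z. Koza, P. Brzeski, Phys. Rev. E \textbf{96}, 022154 (2017)
\bibitem{Renyi} A. R\'enyi, Publ. Math. Inst. Hung. Acad. Sci. \textbf{3}, 109 (1958)
\bibitem{Grimmett81} G.R. Grimmett, Adv. Appl. Probab. \textbf{13}, 314 (1981); J. Phys. A \textbf{16}, 599 (1983)
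\bibitem{Chayes} J.T. Chayes, L. Chayes, J. Phys. A \textbf{19}, 3033 (1986)
\bibitem{GrimmettBook} G. Grimmett, \emph{Percolation}, 2nd edn. (Springer, 1999)
\bibitem{Penrose} M.D. Penrose, Commun. Math. Phys. \textbf{218}, 153 (2001)
\bibitem{Last} G. Last, M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2017), Chap.~4
\bibitem{Richthammer} T. Richthammer, Commun. Math. Phys. \textbf{274}, 81 (2007)
\bibitem{Tarasevich16} Yu.Yu. Tarasevich, V.A. Goltseva, V.V. Laptev, N.I. Lebovka, Phys. Rev. E \textbf{94}, 042112 (2016)
\bibitem{Garboczi} E.J. Garboczi, J.F. Douglas, Phys. Rev. E \textbf{53}, 6169 (1996)
\bibitem{Cserti} J. Cserti, Am. J. Phys. \textbf{68}, 896 (2000)
\end{thebibliography}
\end{document}
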